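\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Current spikes and distorted Poincar\'e maps in driven superlattices: a quadratic law for the number of crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have linked the distorted Poincar\'e maps of ac driven superlattices to the current spikes of a hopping domain wall. Here this link is derived from the discrete drift equations and made quantitative. We prove that a wall which tends to a shock as the number of wells $N$ grows locks onto a lattice wave. This wave fixes the shape of the spikes, whose height is independent of $N$ in the limit. Under explicit regularity and nonresonance conditions, the quasiperiodic Poincar\'e map has on average at least a constant times $N^2$ self-crossings, and it fills a two-dimensional region as $N\to\infty$. For weak drive the constant is exact for transversal crossings and the attractor is a smooth circle. Distortion therefore does not imply a strange attractor.
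\end{abstract}
\maketitle

A doped, weakly coupled superlattice (SL) can respond to a dc voltage with an oscillating current. In each cycle a domain wall (DW) forms, crosses part of the sample and disappears \cite{kas,rev}. The measured traces carry fast spikes, one for each well that the DW crosses \cite{kas,kan}. An added ac voltage produces frequency locking, quasiperiodicity and chaos \cite{bul,luo1}.

These regimes are usually identified from the Poincar\'e map, a plot of the current against its value one driving period earlier. Luo {\it et al.} found twisted, multiply looped maps in the quasiperiodic regime and related them to higher harmonics of the current \cite{luo1,luo2}. S\'anchez, Platero and Bonilla \cite{spb} attributed them to the spikes on the evidence of three simulations, and reported multifractal attractors. Later reviews \cite{rev,pla} and studies of SL chaos \cite{ama,mom} contain, to our knowledge, no analytical theory of the distortion. The asymptotic theory of the oscillations replaces the DW by a shock obeying an equal-area rule \cite{bkmv,cbd}, and its current has no spikes. Discrete drift models were even reported not to produce spikes during monopole motion \cite{san}.

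Our purpose is to prove both steps, from DW to spikes and from spikes to distorted maps, and to count the resulting crossings. The oscillation and its macroscopic field profile are taken as given. Nothing is assumed about the inner shape of the DW or the waveform of the spikes.

Several tools come from other fields. The traveling waves of Eq.~(\ref{lat}) below, including the logistic one, and their stability were studied by Henkin and Polterovich \cite{hp}. Local convergence to a shock profile has recently been proved for viscous conservation laws \cite{bcs}. Here it is needed on a lattice, with a global feedback and a slowly changing shock. We obtain it from $L^1$ contraction \cite{cm} and an ordering argument in the spirit of Refs.~\cite{lig,sli}. Crossings are counted by the Kac--Rice method \cite{aw}.

Above the first plateau of the current--voltage curve, backward tunneling is negligible and the microscopic model used in Ref.~\cite{spb} is approximated by the discrete drift model \cite{bps}. In the dimensionless form of Ref.~\cite{wac},
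\begin{equation}
\frac{dE_i}{dt}+v(E_i)\,n_i=I(t),\qquad n_i=1+\frac{d_i}{\nu},\qquad
\frac1N\sum_{i=1}^N E_i=\phi(t),
\label{model}
\end{equation}
for $i=1,\dots,N$. Here $E_i$ is the field, $d_i=E_i-E_{i-1}$, $n_i>0$ is the electron density and $\nu$ is the doping. The bias is $\phi=\phi_0+a\sin(2\pi t/\tau)$, and the contact fixes $n_1$. We take the continuum limit $N\to\infty$ with $L=\nu N$ fixed; $a$ and $\tau$ may depend on $N$ provided they converge. The sample of Ref.~\cite{spb} has $N=50$ and $\nu\approx0.04$ if the mean field is taken as unit.

All fields are assumed to stay in a fixed compact interval. On it $v$ is analytic, nonconstant, at least $v_m>0$, and N-shaped: it rises, falls and rises again, and any of these branches may be missing. Constants independent of $N$ are written $C$.

Since $n_i>0$, the sequence $w_i=E_i+\nu i$ increases. Thus $d_i>-\nu$ and $\sum|d_i|\le C$. Averaging Eq.~(\ref{model}) over $i$ gives
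\begin{equation}
I=\phi'+\frac1N\sum_i v(E_i)+\frac1L\sum_i v(E_i)\,d_i ,
\label{cur}
\end{equation}
so $I$ is bounded. Put $u(E)=\int^E dE'/v(E')$ and $u_i=u(E_i)$, and let a dot denote $\nu\,d/dt$. Then
\begin{equation}
\dot u_i=-d_i+O(\nu).
\label{cons}
\end{equation}

We say that a sequence of solutions, one for each $N$, {\it has a wall} on a compact time interval $A$ if there are a $C^1$ curve $0<Y(t)<L$ and a function ${\cal E}(x,t)$ with two properties. First, ${\cal E}$ is continuous up to $x=Y(t)$ from either side, with left and right limits $E_-(t)<E_+(t)$. Second, for every $\delta>0$, $E_i(t)-{\cal E}(\nu i,t)\to0$ uniformly in $|\nu i-Y(t)|\ge\delta$. This is the macroscopic picture of Ref.~\cite{bkmv}. Define
\[
[u]=u(E_+)-u(E_-),\qquad c=\frac{E_+-E_-}{[u]},\qquad
\ell_{\alpha\beta}(E)=\alpha+(\beta-\alpha)\frac{u(E)-u(\alpha)}{u(\beta)-u(\alpha)},
\]
and let $\ell=\ell_{E_-E_+}$.

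\medskip
{\bf Theorem 1.} {\it Suppose there is a wall on $A$, at any driving amplitude. Then $Y'=c$, and for each $t$ the equation
\begin{equation}
c\,\Phi'(x)=v(\Phi(x))\,[\Phi(x)-\Phi(x-1)]
\label{wave}
\end{equation}
has exactly one increasing solution with $\Phi(\pm\infty)=E_\pm$ and $\Phi(0)=(E_-+E_+)/2$. There are positions $\xi_N(t)$ such that, for every $K$,
\[
\sup_{|s|,\,|i-\xi_N|\le K}\Big\{|E_i(t+\nu s)-\Phi(i-\xi_N-cs)|+|I(t+\nu s)-P(\xi_N+cs)|\Big\}\to0
\]
in measure on $A$. Here $P(\xi)=I_0+S(\xi)$, with
\begin{align}
S(\xi)&=\frac cL\Big[\sum_{i\in\mathbb Z}\Phi'(i-\xi)-(E_+-E_-)\Big],\label{spike}\\
I_0&=\phi'+\frac1L\Big[\int_0^Lv({\cal E})\,dx+\int_{{\cal E}(0,t)}^{{\cal E}(L,t)}v\,dE+\int_{E_-}^{E_+}(c-v)\,dE\Big].\nonumber
\end{align}
The function $P$ is continuous in $(t,\xi)$ and analytic in $\xi$.}

\medskip
The term $S$ has period one and zero mean, and it does not depend on $N$. It is the spike train. The proof uses a property of the infinite lattice
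\begin{equation}
\dot W_i=-v(W_i)(W_i-W_{i-1}),\qquad i\in\mathbb Z,\quad s\in\mathbb R ,
\label{lat}
\end{equation}
where the dot is the derivative in the fast time $s$.

\medskip
{\bf Lemma.} {\it Let $W,\tilde W$ solve Eq.~(\ref{lat}) with values in the field interval. Suppose that $e=\tilde W-W$ satisfies $e_{i-1}e_i\ge0$ everywhere. If $e$ vanishes at one point, then $e\equiv0$.}

{\it Proof.} Let $y_i=|u(\tilde W_i)-u(W_i)|$, so that $|e_i|=\lambda_iy_i$ with $v_m\le\lambda_i\le C$. Almost everywhere,
\[
\dot y_i=-\lambda_iy_i+\lambda_{i-1}y_{i-1}.
\]
Where $y_i>0$ this follows from the sign condition. Almost everywhere on the set $y_i=0$, the derivative of $u(\tilde W_i)-u(W_i)$ vanishes, and hence so does $e_{i-1}$.

Let $y_m(s_0)=0$. Since $\dot y_m\ge-Cy_m$, we have $y_m=0$ for $s\le s_0$, and then $y_{m-1}=0$ there too. Also $\dot y_{m+1}\le-v_my_{m+1}$ for $s\le s_0$, so boundedness forces $y_{m+1}=0$ there. By induction $y=0$ for $s\le s_0$. Gronwall's inequality in the supremum norm extends this to all $s$. $\square$

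\medskip
{\it Proof of Theorem 1.} After subdividing $A$, we may fix a level $k$ with $E_-(t)<k<E_+(t)$. A {\it box} is a time interval of length $\delta$ together with a range of wells $i_1<i\le i_2$. The range has $\nu(i_2-i_1)\le C\delta$ and contains the wall, and its ends stay at distance at least $\delta$ from $Y(t)$. We write $\epsilon_\delta$ for errors that vanish with $\delta$, and $o(1)$ for those that vanish as $N\to\infty$ at fixed $\delta$.

(A) {\it Averages.} By Eq.~(\ref{cons}), $\nu\sum_{\rm box}u_i$ has $t$-derivative $E_{i_1}-E_{i_2}+O(\delta)$. If the wall advances by $\Delta Y$ during the box, this sum changes by $-[u]\Delta Y+\delta\epsilon_\delta+o(1)$. Hence $Y'=c$.

Let $j(t)$ be the last index with $w_j<k+Y(t)$. Then $\nu j-Y\to0$, $E_j\le k+o(1)$ and $E_{j+1}\ge k-o(1)$. Consider the Lipschitz function
\[
R(t)=\nu\sum_{\rm box}\big[u(k+Y-\nu i)-u_i\big]_+ .
\]
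Its positive terms are those with $i\le j$, so $dR/dt=E_j-E_{i_1}+O(\delta)$ almost everywhere. During the box $R$ changes by $[u(k)-u(E_-)]\Delta Y+\delta\epsilon_\delta+o(1)$. Therefore
\begin{equation}
E_{j(t)}(t)\to\ell(k)\quad\hbox{weakly in }t.
\label{weak}
\end{equation}
In particular $\ell(k)\le k$, and this holds for every level. The function $E-\ell(E)$ vanishes at $E_\pm$ and has derivative $1-c/v$. An interior zero would force $v-c$ to take the signs $+,-,+,-$ in that order, which an N-shaped $v$ cannot do. Thus
\begin{equation}
\ell(E)<E\quad\hbox{for }E_-<E<E_+ .
\label{ole}
\end{equation}

(B) {\it Ordering.} Fix $h$. Let $e_i=E_{i+1}(t+\nu h)-E_i(t)$, and let $z_i$ be the same difference for $u$. These have the same sign, and $\sum(|e_i|+|z_i|)\le C_h$ by Eq.~(\ref{cons}) and the bound on $\sum|d_i|$. Moreover $\dot z_i=-e_i+e_{i-1}+O(\nu)$. So, almost everywhere,
\begin{equation}
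\nu\frac{d|z_i|}{dt}\le-|e_i|+|e_{i-1}|-2|e_{i-1}|\,\chi_i+O(\nu),
\label{diss}
\end{equation}
where $\chi_i$ is the indicator of $e_{i-1}e_i<0$.

Sum over a box and integrate in $t$. The left side contributes $O(\nu)$, the boundary term $|e_{i_1}|$ is $o(1)$, and the error term gives $O(\delta^2)$. Outside the box $e_i\to0$ uniformly. Hence $Q_h=\sum_i[-e_{i-1}e_i]_+$ has time integral at most $C\delta^2+o(1)$ in each box. Since $O(1/\delta)$ boxes cover $A$, we get $Q_h\to0$ in $L^1(A)$.

(C) {\it Local limits.} Draw $t$ uniformly from $A$ and form the array $E_{j(t)+i}(t+\nu s)$. It is bounded and uniformly Lipschitz in $s$. Along a subsequence, $t$ and the array therefore converge jointly in law. By Skorokhod's representation we may treat the convergence as almost sure and locally uniform.

The limit $W$ solves Eq.~(\ref{lat}). Because $w_i$ increases, $W$ is nondecreasing in $i$ and lies in $[E_-,E_+]$. Also $W_0(0)\le k\le W_1(0)$. By (B), the Lemma applies almost surely to $W$ and $W_{i+1}(s+h)$ for all rational $h$, and by continuity for all $h$.

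The choice $h=0$ shows that either $W\equiv k$ or $W_{i+1}>W_i$ everywhere. In the second case each $W_i$ strictly decreases in $s$. Then $W_1(h)=W_0(0)$ for some $h>0$, since otherwise $\dot W_1\le-v_m[W_0(0)-W_0(1)]$ for all $s\ge1$. The Lemma gives $W_{i+1}(s+h)=W_i(s)$. So $W_i(s)=\Psi(i-s/h)$, where $\Psi$ increases between limits $\alpha<k<\beta$. Integrating Eq.~(\ref{lat}) gives $1/h=(\beta-\alpha)/[u(\beta)-u(\alpha)]$ and
\begin{equation}
\int_{x-1}^x\Psi(x')\,dx'=\ell_{\alpha\beta}(\Psi(x)).
\label{int}
\end{equation}

(D) {\it The wave spans the whole jump.} Replacing $t$ by $t+\nu s$ changes its distribution by $O(\nu)$, while it advances any limiting wave by $s/h$ wells. The limit law restricted to waves is therefore invariant under this advance: its image is dominated by it and has the same mass. Hence, given $t$ and the shape of the wave, its position modulo one is uniform.

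By Eq.~(\ref{int}), the conditional mean of $W_0(0)$ is then $\ell_{\alpha\beta}(k)$. We read this as $k$ when $W\equiv k$. Equation~(\ref{weak}) now says that $\ell_{\alpha\beta}(k)-\ell(k)$ has zero mean. But $\ell_{\alpha\beta}-\ell$ is affine in $u(E)$, with values $\alpha-\ell(\alpha)$ and $\beta-\ell(\beta)$ at $E=\alpha$ and $E=\beta$. By Eq.~(\ref{ole}), the difference at $k$ is positive unless $(\alpha,\beta)=(E_-,E_+)$. Almost surely, then, $W$ is a wave joining $E_-$ to $E_+$ with speed $c$.

For uniqueness, take two such waves and translate them to agree at one point. Their difference obeys Eq.~(\ref{diss}) without the error term. Integrate it over all $s$ at fixed $i$. The difference vanishes as $s\to\pm\infty$, and $e_{i-1}$ is a time translate of $e_i$, so only the term in $\chi_i$ survives. Thus $\chi_i=0$, and the Lemma shows that the waves coincide.

The normalized waves are uniformly Lipschitz. Any limit of them as $t_n\to t$ obeys Eq.~(\ref{int}) with $\ell$ on the right, so its end values are $E_\pm$ by Eq.~(\ref{ole}). Hence $\Phi$ exists for every $t$ and depends continuously on $t$. Define $\xi_N$ by $\Phi(j-\xi_N)=E_j$ when this is solvable, and by $\xi_N=j$ otherwise. As the subsequence was arbitrary, the claim about the fields follows.

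(E) {\it The current.} Write
\[
\sum_iv(E_i)d_i=\int_{E_0}^{E_N}v\,dE+\sum_ir_i,\qquad
r_i=\int_{E_{i-1}}^{E_i}[v(E_i)-v(E)]\,dE=O(d_i^2).
\]
Outside a box, $d_i\to0$. Inside it and for $i\le j-K$, monotonicity gives $-\nu<d_i\le w_{j-K}-w_{i_1}$. In the limit this bound is at most $W_{-K}-E_-+\epsilon_\delta$, which is small for large $K$ by (D). The same holds for $i>j+K$.

Since $\sum|d_i|\le C$, these wells contribute arbitrarily little to $\sum r_i$. That sum therefore tends to its value on the wave, which is $c\sum\Phi'-\int_{E_-}^{E_+}v\,dE$ by Eq.~(\ref{wave}). Substitution in Eq.~(\ref{cur}) gives $P$, and the same tail bound gives its continuity. Finally, Eq.~(\ref{lat}) is an analytic differential equation in the Banach space of sequences of bounded variation. The sum $\sum v(W_i)(W_i-W_{i-1})$ is analytic on that space, so $P$ is analytic in $\xi$. $\square$

\medskip
If the limiting field has no jump, all $d_i\to0$ and step (E) leaves only a slowly varying current. A wall is thus necessary for spikes of finite height. Whether a given wall produces them can be tested without solving Eq.~(\ref{wave}). When some well has field $E$, Eq.~(\ref{int}) shows that its jump $d_i$ exceeds $E-\ell(E)$. Bounding $v$ below by $v_m$ in the other wells, we find
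\begin{equation}
L\max_\xi S\ge\max_{E_-\le E\le E_+}\,[v(E)-v_m][E-\ell(E)]-(c-v_m)(E_+-E_-).
\label{test}
\end{equation}
For example, if $v\ge\mu c$ with $\mu>1$ on the lowest fraction $p$ of the jump, the right side is at least $[(\mu-1)p-1]\,c\,(E_+-E_-)$.

If $v$ falls linearly from $v_-$ to $v_+$ across the jump, the spikes can be found exactly. With $\kappa=\ln(v_-/v_+)$, substitution shows that $c=(v_--v_+)/\kappa$ and $\Phi=E_-+(E_+-E_-)/(1+e^{-\kappa x})$. Poisson summation in Eq.~(\ref{spike}) yields
\begin{equation}
S(\xi)=\frac{2c\,(E_+-E_-)}{L}\sum_{m\ge1}\frac{2\pi^2m/\kappa}{\sinh(2\pi^2m/\kappa)}\cos2\pi m\xi .
\label{exact}
\end{equation}
This never vanishes identically, but it is very sensitive to the velocity contrast. In units of $c(E_+-E_-)/L$, the first harmonic is about $10^{-6}$, $6\times10^{-3}$ and $0.24$ for $v_-/v_+=3$, $10$ and $100$. This suggests why drift models with a peak-to-valley ratio near three \cite{wac} showed no spikes.

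We turn to the Poincar\'e map. By a {\it quasiperiodic state} we mean a closed $C^1$ family of solutions $E_i(t;\theta)$, $\theta\in\mathbb R/\mathbb Z$, on which the shift $t\to t+\tau$ acts as a circle map with dense orbits. Sampling the current at the times $t+m\tau$, $m=0,1,\dots$, then traces out the closed curve
\[
\Gamma_t(\theta)=\big(I(t;\theta),\,I(t+\tau;\theta)\big).
\]
Let $t$ range over a compact interval $A$, and let $\theta,\theta'$ range over a compact interval $B$. The subscripts $r=1,2,3,4$ will refer to the points $(t,\theta)$, $(t+\tau,\theta)$, $(t,\theta')$ and $(t+\tau,\theta')$. We make three assumptions.

(a) At these points there is a wall with $S\not\equiv0$ and $b\equiv\partial_\theta Y\ne0$. The continuity, differentiability and uniform convergence in the definition of a wall hold jointly in $(t,\theta)$.

(b) $|\partial_\theta E_i|\le C(1+n_i)$. By Eq.~(\ref{model}), $\partial_tE_i$ always obeys this bound.

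(c) The speeds $c_1,\dots,c_4$ are rationally independent for almost all $(t,\theta,\theta')$. For speeds analytic in $\theta$, this holds if no nonzero integer combination of $c_1$ and $c_2$ is independent of $\theta$.

Let $X_N(t)$ be the number of pairs $\theta<\theta'$ in $B$ with $\Gamma_t(\theta)=\Gamma_t(\theta')$, and let $\langle\cdot\rangle$ be the average over $t\in A$. Define
\begin{equation}
\Lambda(t)=\frac12\iint_{B^2}d\theta\,d\theta'\iint dx\,dy\;\sum\big|b_1b_4\,g_2g_3-b_2b_3\,g_1g_4\big| .
\label{lam}
\end{equation}
The sum runs over all quadruples of phases modulo one at which $P_1=P_3=x$ and $P_2=P_4=y$, and $g_r=1/P_r'$ at those phases. Let $m_{rr'}$ be the fraction of its period that $P_r$ spends in the range of $P_{r'}$.

\medskip
{\bf Theorem 2.} {\it Assume (a)--(c), at any driving amplitude.

(i) The image under $\Gamma_t$ of the uniform distribution on $B$ converges weakly, in measure with respect to $t$, to the law of $(P_1(\xi_1),P_2(\xi_2))$ with $\theta,\xi_1,\xi_2$ independent and uniform. This law has a density in the plane. Its support is the union over $\theta$ of the rectangles ${\rm range}\,P_1\times{\rm range}\,P_2$.

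(ii) The number of crossings satisfies}
\begin{equation}
\liminf_{N\to\infty}\nu^2\langle X_N\rangle\ \ge\ \langle\Lambda\rangle,\qquad
\Lambda\ \ge\ 2\iint_{B^2}|b_1b_4|\,m_{31}m_{24}\,d\theta\,d\theta'\ >\ 0 .
\label{law}
\end{equation}

{\it Proof.} Draw $t,\theta,\theta'$ independently and uniformly. At each of the four points form the array $E_{j+i}(t+\nu s;\theta+\nu\sigma)$, with the arguments of that point and with $j$ frozen at $s=\sigma=0$. By (b) the arrays are uniformly Lipschitz in $(s,\sigma)$. Take a joint limit as in (C).

Each limit obeys $|\partial_\sigma W_i|\le C(W_i-W_{i-1})$, so its end values do not depend on $\sigma$. By (D) they are $E_\pm$ at $\sigma=0$. Steps (B) and (C) apply at each $\sigma$, so the limits are
\[
\Phi_r\big(i-\xi_r-\Delta_r(\sigma)-c_rs\big),\qquad \Delta_r(0)=0,\quad|\Delta_r'|\le C .
\]
By (E), the four currents at $s=0$ tend to $P_r(\xi_r+\Delta_r(\sigma))$ uniformly for $0\le\sigma\le1$.

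The shift $t\to t+\nu s$ preserves the limit law, adds $c_rs$ to $\xi_r$, and leaves $\Delta_r$ unchanged. By (c) and Kronecker's theorem, the four $\xi_r$ modulo one are therefore independent and uniform, given $t,\theta,\theta'$ and the $\Delta_r$.

For a continuous function $f$, put $F_N(t,\theta)=f(\Gamma_t(\theta))-\iint f(P_1,P_2)\,d\xi_1d\xi_2$. Independence of the phases shows that the mean of $F_N(t,\theta)F_N(t,\theta')$ tends to zero. Thus $\langle(\int_BF_Nd\theta)^2\rangle\to0$. The limit law has a density because each $P_r$ is analytic and nonconstant. This proves (i).

For (ii) we need the mean increments. Fix $t$, take a box with $\theta$ in place of time, and set
\[
Z(\theta)=\sum_{\rm box}[u_i(\theta)-u_i(\theta+\nu\sigma)] .
\]
This is bounded, by (b). Its average over the $\theta$ interval telescopes to $\sigma[u]\,b+\epsilon_\delta+o(1)$, as in (A). On the other hand, Eq.~(\ref{wave}) gives $\sum_i(u\circ\Phi)'(i-\xi)=[u]$. By (b), the wells outside the core of the wave contribute to $Z$ at most $C\delta$ plus $C$ times the increase of $w_i$ across them, which is small as in (E). So $Z$ tends to $[u]\Delta(\sigma)$ up to $\epsilon_\delta$.

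Given $t$, the variables $\theta$ and $\theta'$ are independent, so the mean of a product of two such sums factorizes. Letting $\delta\to0$, we find that $\Delta_1(\sigma)\Delta_4(\sigma')$ has conditional mean $b_1b_4\sigma\sigma'$, given $t,\theta,\theta'$. Hence $\Delta_1'(\sigma)\Delta_4'(\sigma')$ has conditional mean $b_1b_4$ for almost all $(\sigma,\sigma')$. Likewise $\Delta_2'\Delta_3'$ has conditional mean $b_2b_3$.

Now count the pairs $(\sigma,\sigma')\in(0,1)^2$ with $\Gamma_t(\theta+\nu\sigma)=\Gamma_t(\theta'+\nu\sigma')$. The limiting equations are
\begin{align*}
P_1(\xi_1+\Delta_1(\sigma))&=P_3(\xi_3+\Delta_3(\sigma'))=x,\\
P_2(\xi_2+\Delta_2(\sigma))&=P_4(\xi_4+\Delta_4(\sigma'))=y.
\end{align*}
On each choice of monotone branches of the $P_r$, they express the four $\xi_r$ as locally Lipschitz functions of $(\sigma,\sigma',x,y)$. The Jacobian is
\[
\pm\big(\Delta_1'\Delta_4'\,g_2g_3-\Delta_2'\Delta_3'\,g_1g_4\big).
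\]
A solution with nonzero Jacobian is a transversal crossing. It has local degree $\pm1$, so it persists under uniformly small perturbations, and in particular for large $N$.

By the area formula, the number of such solutions, averaged over the $\xi_r$, is the integral of the absolute Jacobian summed over branches. By Jensen's inequality, averaging over the $\Delta_r$ gives at least the inner integral in Eq.~(\ref{lam}). Each crossing of $\Gamma_t$ is counted for a set of $(\theta,\theta')$ of area at most $2\nu^2$. Fatou's lemma now gives the first inequality in (\ref{law}).

For the second, keep only those terms of Eq.~(\ref{lam}) in which $b_1b_4g_2g_3$ and $b_2b_3g_1g_4$ have opposite signs. Almost every value of $P_r$ is taken on both a rising and a falling branch. So each choice of branches for $P_2,P_3$ admits at least two such choices for $P_1,P_4$, and conversely. The integral of $\sum|g_3|$ over the range of $P_1$ is $m_{31}$, and similarly for the other indices. The inner integral is thus at least
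\[
2|b_1b_4|\,m_{31}m_{24}+2|b_2b_3|\,m_{13}m_{42}.
\]
The two terms are exchanged by $\theta\leftrightarrow\theta'$, which gives the stated bound. It is positive because $m_{31},m_{24}\to1$ as $\theta'\to\theta$. $\square$

\medskip
The bound has a simple meaning. As $\theta$ runs through $B$, the wall sweeps $M=\nu^{-1}\int_B|b_1|\,d\theta$ wells at the first sampling time and $M'=\nu^{-1}\int_B|b_2|\,d\theta$ wells at the second. To leading order, Eq.~(\ref{law}) reads
\begin{equation}
\langle X_N\rangle\ \gtrsim\ 2\,\langle\bar m\,MM'\rangle ,
\end{equation}
where $\bar m$ is the weighted mean of $m_{31}m_{24}$. If the spikes in each coordinate keep a fixed range, then $\bar m=1$. We then recover the leading number of nodes of a Lissajous figure with frequencies $M$ and $M'$.

For weak drive, the assumptions reduce to properties of the undriven oscillation. The constant $\Lambda$ is then sharp, and the dimensions of the attractor can be determined. Let $X_N^\gamma$ count only those crossings at which $\nu^2|\partial_\theta\Gamma_t(\theta)\times\partial_\theta\Gamma_t(\theta')|>\gamma$.

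\medskip
{\bf Theorem 3.} {\it Suppose that for $a=0$ and each $N$ there is a solution of period $T_N\to T$ whose nontrivial Floquet multipliers lie inside the unit circle. Suppose that the family $E_i(t+T_N\theta)$ satisfies (a) and (c). Then there are $a_N>0$ such that, for $|a|<a_N$, the map over one driving period has an attracting invariant $C^3$ circle near the cycle. Whenever its rotation number $\rho$ is irrational, the following hold.

(i) Theorem 2 applies with $b=Tc$. Both the lower and the upper limit of $\nu^2\langle X^\gamma_N\rangle$ as $N\to\infty$ tend to $\langle\Lambda\rangle$ as $\gamma\to0$.

(ii) The Poincar\'e map has box dimension one for each $N$. For almost every $\rho$, including the golden mean, the attractor has generalized dimensions $D_q=1$ for all $q$.}

{\it Proof.} At $a=0$ the cycle is a normally attracting invariant circle of the time-$\tau$ map, and all iterates of that map have bounded derivatives along it. Such a circle persists under small smooth perturbations and stays $C^3$ close to the original \cite{fen}. Choose $a_N\to0$ so that the fields and the current of the perturbed family are within $N^{-2}$ of the unperturbed ones, in the $C^2$ norm in $(t,\theta)$ over the times considered.

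For irrational $\rho$, Denjoy's theorem makes all orbits on the circle dense. Condition (b) holds because $\partial_\theta=T_N\partial_t$ at $a=0$. So Theorem 2 applies. Moreover $\Delta_r(\sigma)=b_r\sigma$, and nothing is lost in Jensen's inequality.

Differentiating Eqs.~(\ref{model}) and (\ref{cur}) at $a=0$ shows in turn that $\sum|\dot E_i|$, $\dot I$, $\sum|\ddot E_i|$ and $\ddot I$ are bounded uniformly in $N$. The arcs in the previous proof therefore converge in $C^1$. By the inverse function theorem, the crossings with determinant above $\gamma$ are uniformly separated in the $(\sigma,\sigma')$ square. Their number is thus bounded, and they converge to distinct transversal crossings of the limiting arcs. A limiting crossing lies on an edge of the square, or at a critical point of some $P_r$, only for a null set of phases. The reverse Fatou lemma gives $\limsup\nu^2\langle X_N^\gamma\rangle\le\langle\Lambda\rangle$. Conversely, limiting crossings with determinant above $\gamma$ persist with that property. Monotone convergence as $\gamma\to0$ completes the proof of (i).

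A nonconstant $C^1$ curve has box dimension one. A $C^3$ circle diffeomorphism is $C^1$ conjugate to a rotation if $|\rho-m/n|\ge{\rm const}\times n^{-5/2}$ for all fractions $m/n$ \cite{her}. This condition holds for almost every $\rho$ and for the golden mean. The invariant measure then has a positive continuous density on the circle. Every ball of small radius $\varepsilon$ centered on the attractor has measure comparable to $\varepsilon$, so $D_q=1$. $\square$

\medskip
At weak drive, $B$ consists of instants of the cycle at which a wall is present both then and one driving period later. For the golden-mean drive, $\tau/T=(\sqrt5-1)/2$. If the single-wall stage is an interval, such a $B$ exists exactly when that stage lasts more than $(3-\sqrt5)/2\approx38\%$ of the cycle. The guaranteed number of crossings grows as the square of the number of wells traversed. This is consistent with the contrast found in Ref.~\cite{spb} between the onset of the plateau, where the DW hardly moves, and its middle.

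Theorems 2 and 3 also bear on the fractal dimensions reported there. At fixed $N$ and weak drive, the Poincar\'e map has dimension one, however many crossings it has. At fixed resolution $\varepsilon$ and $N\to\infty$, Theorem 2(i) shows that it meets at least ${\rm const}\times\varepsilon^{-2}$ boxes for typical $t$. The two orders of limits thus give dimensions one and two. A noninteger slope fitted over a finite range of scales may be a crossover between them, and does not by itself establish a strange attractor.

To summarize, a DW in the discrete drift model adds to the continuum current the spike train (\ref{spike}), whose height is independent of the number of wells. Sampled twice, the spikes spread a quasiperiodic Poincar\'e map over a region of positive area and force at least $\langle\Lambda\rangle N^2/L^2$ crossings on average, to leading order. At weak drive this count is exact for transversal crossings, and it involves no chaos. The existence of the oscillation and conditions (a)--(c) are hypotheses that we have not proved for a particular sample. We have not treated backward tunneling, which matters on the first plateau. Nor have we estimated $a_N$ or the rate of convergence in $N$, so chaos at the amplitudes of Ref.~\cite{spb} is not excluded.

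\begin{thebibliography}{99}
\bibitem{kas} J. Kastrup {\it et al.}, Phys. Rev. B {\bf 55}, 2476 (1997).
\bibitem{rev} L. L. Bonilla and H. T. Grahn, Rep. Prog. Phys. {\bf 68}, 577 (2005).
\bibitem{kan} J. W. Kantelhardt {\it et al.}, Phys. Status Solidi B {\bf 204}, 500 (1997).
\bibitem{bul} O. M. Bulashenko and L. L. Bonilla, Phys. Rev. B {\bf 52}, 7849 (1995).
\bibitem{luo1} K. J. Luo, H. T. Grahn, K. H. Ploog, and L. L. Bonilla, Phys. Rev. Lett. {\bf 81}, 1290 (1998).
\bibitem{luo2} K. J. Luo, H. T. Grahn, S. W. Teitsworth, and K. H. Ploog, Phys. Rev. B {\bf 58}, 12613 (1998).
\bibitem{spb} D. S\'anchez, G. Platero, and L. L. Bonilla, cond-mat/0004391; Phys. Rev. B {\bf 63}, 201306 (2001).
\bibitem{pla} G. Platero and R. Aguado, Phys. Rep. {\bf 395}, 1 (2004).
\bibitem{ama} A. Amann, J. Schlesner, A. Wacker, and E. Sch\"oll, Phys. Rev. B {\bf 65}, 193313 (2002).
\bibitem{mom} E. Momp\'o, M. Carretero, and L. L. Bonilla, Phys. Rev. Lett. {\bf 127}, 096601 (2021); see also arXiv:2211.15250.
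\bibitem{bkmv} L. L. Bonilla, M. Kindelan, M. Moscoso, and S. Venakides, SIAM J. Appl. Math. {\bf 57}, 1588 (1997).
\bibitem{cbd} A. Carpio, L. L. Bonilla, and G. Dell'Acqua, Phys. Rev. E {\bf 64}, 036204 (2001).
\bibitem{san} D. S\'anchez, M. Moscoso, L. L. Bonilla, G. Platero, and R. Aguado, Phys. Rev. B {\bf 60}, 4489 (1999).
\bibitem{hp} G. M. Henkin and V. M. Polterovich, J. Math. Econ. {\bf 20}, 551 (1991); Discrete Contin. Dyn. Syst. {\bf 5}, 697 (1999).
\bibitem{bcs} A. Bressan, L. Caravenna, and W. Shen, arXiv:2605.00189.
\bibitem{cm} M. G. Crandall and A. Majda, Math. Comp. {\bf 34}, 1 (1980).
\bibitem{lig} T. M. Liggett, Ann. Probab. {\bf 4}, 339 (1976).
\bibitem{sli} S. Slijep\v{c}evi\'c, Discrete Contin. Dyn. Syst. {\bf 34}, 2983 (2014).
\bibitem{aw} J.-M. Aza\"{\i}s and M. Wschebor, {\it Level Sets and Extrema of Random Processes and Fields} (Wiley, Hoboken, 2009).
\bibitem{bps} L. L. Bonilla, G. Platero, and D. S\'anchez, Phys. Rev. B {\bf 62}, 2786 (2000).
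\bibitem{wac} L. L. Bonilla, M. Kindelan, M. Moscoso, and A. Wacker, cond-mat/9604073.
\bibitem{fen} N. Fenichel, Indiana Univ. Math. J. {\bf 21}, 193 (1971).
\bibitem{her} M. R. Herman, Publ. Math. IH\'ES {\bf 49}, 5 (1979); K. Khanin and A. Teplinsky, Invent. Math. {\bf 178}, 333 (2009).
\end{thebibliography}
\end{document}
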